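\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dspr}{d_{\mathrm{SPR}}}

\title{Flatness and Extreme Values of Ricci-Ollivier Curvature in the Rooted Subtree-Prune-Regraft Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic samplers walk on the graph whose vertices are trees and whose edges are rooted subtree-prune-regraft (rSPR) moves. Whidden and Matsen proved that the Ricci-Ollivier curvature of an edge of this graph tends to zero as the number $n$ of leaves grows, provided that the moved subtree has fixed size.

We determine the curvature of every pair of trees, adjacent or not, up to a uniform error of $O(1/n)$. This gives a necessary and sufficient condition for flatness in the limit, a closed formula for adjacent trees, and the limit $-0.227\ldots$ of the minimum curvature. We show that the maximum curvature has order exactly $1/n$ and is at least $(8/3-o(1))/n$, which disproves both parts of a conjecture of Whidden and Matsen. Finally, almost every edge has curvature $-(1+o(1))/(2n)$, so negative curvature is typical.
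\end{abstract}

\section{Introduction}

Bayesian phylogenetic inference explores the set of evolutionary trees by a Markov chain, and a standard step of that chain cuts off a subtree and reattaches it elsewhere. For rooted trees these steps are the edges of the \emph{rSPR graph}. Ollivier's curvature~\cite{Oll} describes the geometry of such a graph as a random walk sees it. A pair of vertices has positive curvature if walks started at them can be coupled so that one step brings them closer on average, and negative curvature if every coupling moves them apart.

Song~\cite{Song} determined the degrees in the rSPR graph, and its diameter is known to be $\Delta(n)=n-\Theta(\sqrt n)$~\cite{DGH,AM}. The study of its curvature $\kappa$ is due to Whidden and Matsen~\cite{WM}. For the uniform random walk, their flatness theorem~\cite[Theorem 6.1]{WM} says that $\kappa(T_n,S_n)\to0$ when $S_n$ is obtained from $T_n$ by moving a subtree of fixed size. For general moves they proved a lower bound on $\kappa$ that tends to $-2/7$, and they showed that the maximum over adjacent trees is asymptotic to $2/n$. For trees at distance $d$ their upper bound is $2/d$. They conjectured~\cite[Conjecture 6.4]{WM} that the maximum over all pairs is at most $2/(\Delta(n)-1)$ and is asymptotic to this value. We know of no later improvement of these results.

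In this paper we compute the curvature of an arbitrary pair of trees up to $O(1/n)$ (Theorem~\ref{thm:main}). It is governed by the number $\Lambda$ of ancestor relations on which the two trees disagree: trees at distance $d$ are flat in the limit if and only if $\Lambda=o(dn^2)$. A single move that carries $k$ leaves along a path of length $\ell$ is thus flat in the limit if and only if $k\ell=o(n^2)$. For adjacent trees we obtain a closed formula (Theorem~\ref{thm:edge}), and we minimize it to replace $-2/7$ by the optimal constant (Theorem~\ref{thm:min}).

We then turn to the scale $1/n$. The maximum curvature has this order, but the conjectured constant is wrong, already for trees at distance two (Theorem~\ref{thm:max}). We do not determine the correct constant. We also show that a typical edge approaches flatness from below, with curvature asymptotic to $-1/(2n)$ (Theorem~\ref{thm:typical}).

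Our proofs build on three earlier ideas. Pairing a move of one tree with the same move of the other is the coupling of~\cite{WM}. De Jong, McLeod and Steel~\cite{JMS} used well separated moves to count second neighbors of unrooted trees. Lemma~\ref{lem:rigid} adapts the subtree and chain reductions of Allen and Steel~\cite{AS} and Bordewich and Semple~\cite{BS} to forests that are only nearly optimal. The main new step is Lemma~\ref{lem:dist}, which bounds the cost of \emph{every} coupling from below. All proofs are given in the appendix.

\section{Preliminaries}

A \emph{tree} is a rooted binary tree with $n\ge3$ labelled leaves and an additional root node $\rho$ that has one child. The label set $X$ consists of the leaves and $\rho$. A node $e$ is \emph{below} $x$, and $x$ is \emph{above} $e$, if $x$ lies on the path from $e$ to $\rho$; we allow $e=x$. For $x\ne\rho$, the set $L_T(x)$ of leaves below $x$ is a \emph{cluster} of $T$. For $B\subseteq X$, the \emph{span} $T(B)$ is the smallest connected subgraph containing $B$. Suppressing its unlabelled nodes with one child gives the rooted tree $T|B$. We write $T-Y$ for $T|(X\setminus Y)$. In a \emph{ladder}, each internal node has a leaf child. Constants in $O(\cdot)$ are absolute.

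A \emph{move} of $T$ is a pair $(x,e)$ of nodes other than $\rho$ such that $e$ is not below $x$. It takes out the parent $p$ of $x$ together with the subtree at $x$, joins the sibling of $x$ to the former parent of $p$, and reinserts $p$ on the edge above $e$. If $e=p$ nothing changes. The result $T[x,e]$ has the same node set as $T$. The rSPR graph joins two distinct trees if they differ by a move. We write $\dspr$ for its distance, $N(T)$ for the set of neighbors of $T$, and $D_T=|N(T)|$.

A move $(x,e)$ is \emph{redundant} if $e$ is the parent, sibling, grandparent or aunt of $x$. It is \emph{long} if $x$ and $e$ are at distance at least $4$.

\begin{lem}[{\cite[Section 3.2]{WM}, \cite{Song}}]\label{lem:moves}
The nonredundant moves of $T$ correspond bijectively to $N(T)$. A redundant move gives either $T$ or the same tree as a nonredundant move that is not long. In particular, a long move is the only move that gives its tree. Moreover $3n^2-13n+14\le D_T\le4n^2$, with equality on the left for ladders.
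\end{lem}

Let $m_T$ be the uniform distribution on $N(T)$, and let $W_1(m_T,m_S)$ be the least expected rSPR distance under a coupling of $m_T$ and $m_S$. The \emph{curvature} of two distinct trees is
\[
\kappa(T,S)=1-\frac{W_1(m_T,m_S)}{\dspr(T,S)}.
\]
By the triangle inequality for $W_1$, the minimum curvature is attained on an edge~\cite[Proposition 19]{Oll}.

An \emph{agreement forest} of $T$ and $S$ is a partition $G$ of $X$ into \emph{blocks} such that $T|B=S|B$ for each block $B$, and the spans of the blocks are node-disjoint both in $T$ and in $S$. Bordewich and Semple~\cite{BS} proved that the least possible number $|G|$ of blocks is $\dspr(T,S)+1$. We call $G$ \emph{maximal} if no two blocks can be merged to give an agreement forest.

We also regard $G$ as the forest with trees $T|B$, so each node of $G$ has an \emph{image} in $T$ and an image in $S$. The following facts are immediate from the definitions.
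\begin{itemize}
\item At most $|G|-1$ nodes of $T$ are not images of nodes of $G$.
\item At most one block meets both a given cluster of $T$ and its complement. \emph{Cutting} $G$ at the cluster, that is, splitting this block, gives an agreement forest. At most one node is lost, and the others keep their images.
\item A partition in which no block meets both $L_T(x)$ and its complement is an agreement forest of $T$ and $S$ if and only if it is one of $T[x,e]$ and $S$. The images are the same in the two cases.
\end{itemize}

\section{Rooted SPR neighborhoods of two trees}\label{sec:nbhd}

Fix trees $T$ and $S$ at distance $d\ge1$ and an agreement forest $F$ with $d+1$ blocks. We identify the two images of each node of $F$ and call these nodes \emph{common}. Each tree has at most $d$ other nodes. An edge of $T$ is \emph{common} if its ends are common and are also parent and child in $S$.

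Let $M_T$ and $M_S$ be the sets of moves of $T$ and of $S$ that consist of two common nodes. Then
\[
\Lambda=|M_T\mathbin{\triangle}M_S|
\]
counts the pairs of common nodes in which the first is above the second in exactly one of the trees.

To bound distances from below we must consider forests other than $F$. Call a common node $w\neq\rho$ \emph{rigid} if all edges of $T$ at $w$ are common, and every maximal agreement forest with at most $d+4$ blocks has a node whose two images are both $w$.

\begin{restatable}{lem}{rigidlemma}\label{lem:rigid}
All but $O(d)$ nodes of $T$ are rigid.
\end{restatable}

A move $(x,e)\in M_T\cup M_S$ is \emph{generic} if it is long and every node within distance $10$ of $x$ or $e$ is rigid. It makes no difference whether these distances are measured in $T$ or in $S$. By Lemma~\ref{lem:rigid}, only $O(dn)$ moves are not generic.

Two distinct moves $\mu=(x,e)$ and $\nu=(y,f)$ are \emph{partners} if
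\begin{enumerate}
\item[(i)] $x=y$, or
\item[(ii)] $e=f$ and one of $x,y$ is the parent of the other in $T$, or
\item[(iii)] $(y,f)=(e,x)$.
\end{enumerate}
Put $c(\mu,\nu)=0$ if $\mu=\nu$, $c(\mu,\nu)=1$ for partners, and $c(\mu,\nu)=2$ otherwise.

\begin{restatable}{lem}{distlemma}\label{lem:dist}
Let $\mu\in M_T$ and $\nu\in M_S$ be generic. Then
\[
d+\min\{1,c(\mu,\nu)\}\le\dspr(T[\mu],S[\nu])\le d+c(\mu,\nu).
\]
If $\mu\notin M_S$, equality holds on the right.
\end{restatable}

\section{Curvature}

\subsection{Flatness is determined by ancestor relations}

Let $\tau$ be the least expected value of $c$ under a coupling of the uniform distributions on $M_T$ and $M_S$. Once $F$ is given, this transport problem involves no rSPR distances.

\begin{restatable}{thm}{mainthm}\label{thm:main}
For any two trees $T$ and $S$ at distance $d\ge1$, and any choice of $F$,
\[
\kappa(T,S)=-\frac{\tau}{d}+O\!\left(\frac1n\right),
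\qquad\text{and}\qquad
\frac{\Lambda}{8n^2}\le\tau\le\frac{4\Lambda}{n^2}.
\]
\end{restatable}

Two trees of height at most $h$ have $\Lambda=O(hn)$, so the following is immediate.

\begin{cor}
A sequence of pairs of distinct $n$-leaf trees has $\kappa(T_n,S_n)\to0$ if and only if $\Lambda=o(dn^2)$. Any two distinct trees of height at most $h$ have $|\kappa|=O(h/n)$.
\end{cor}

For adjacent trees we can solve the transport problem. Suppose that $T$ and $S$ differ by moving a subtree $R$ with $k$ leaves, and let $F$ consist of $R$ and the rest. Let $a$ be the number of common nodes that are above $R$ in $T$ but not in $S$, and $b$ the number that are above $R$ in $S$ but not in $T$. Up to an additive constant, $a+b$ is the length of the path along which $R$ moves. We name the trees so that $a\le b$. Let $\sigma$ be the sum of $n-|L_S(x)|$ over the $b$ nodes $x$ just counted.

\begin{restatable}{thm}{edgethm}\label{thm:edge}
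For adjacent trees $T$ and $S$ as above,
\[
\kappa(T,S)=-\frac{4kb}{D_T}+(4kb+2\sigma)\left(\frac1{D_S}-\frac1{D_T}\right)+O\!\left(\frac1n\right).
\]
Along a sequence of such pairs, $\kappa\to0$ if and only if $k(a+b)=o(n^2)$.
\end{restatable}

In particular, the flatness theorem of~\cite{WM} extends from fixed $k$ to all $k=o(n)$.

\subsection{Minimum and maximum curvature}

The minimum is approached by moving a large part of a ladder to the root, as in the example of~\cite{WM}. The optimal part contains about $54\%$ of the leaves.

\begin{restatable}{thm}{minthm}\label{thm:min}
The minimum curvature over all pairs of $n$-leaf trees is $-\kappa_*+O(1/n)$, where
\[
\kappa_*=\max_{0\le t\le1}\frac{2t(1-t)(6-4t+3t^2)}{3(3+2t-2t^2)}=0.227\ldots.
\]
\end{restatable}

Since $\tau\ge0$, Theorem~\ref{thm:main} bounds every curvature from above by $O(1/n)$. Large positive curvature occurs when a short path from $T$ to $S$ can be rearranged in many ways, as happens for consecutive leaf swaps in a ladder.

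\begin{restatable}{thm}{maxthm}\label{thm:max}
For $1\le d\le n/4$ there are ladders $T$ and $S$ at distance $d$ with
\[
\kappa(T,S)\ge\frac{8d-2}{3dn}-O\!\left(\frac d{n^2}\right).
\]
The maximum curvature over all pairs of $n$-leaf trees is $\Theta(1/n)$, and is at least $8/(3n)-O(n^{-3/2})$.
\end{restatable}

As $2/(\Delta(n)-1)\sim2/n$, both parts of~\cite[Conjecture 6.4]{WM} fail for large $n$. The case $d=2$, with curvature at least $(7/3-o(1))/n$, is already a counterexample.

\subsection{Almost every edge has negative curvature}

A typical move carries a small subtree, so it lies in the flat regime. Our last result gives the sign and the rate of convergence. It also shows that the error term in Theorems~\ref{thm:main} and~\ref{thm:edge} cannot be improved, even for typical edges.

\begin{restatable}{thm}{typicalthm}\label{thm:typical}
If $(T,S)$ is a uniformly random edge of the $n$-leaf rSPR graph, then $n\,\kappa(T,S)\to-1/2$ in probability.
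\end{restatable}

\section{Conclusion and future work}

Curvature of constant size in a large rSPR graph is always negative, and it occurs exactly when a bounded number of moves changes a positive fraction of the ancestor relations. Positive curvature is at most of order $1/n$, and it occurs on a vanishing fraction of the edges.

The constant in the maximum curvature remains open. We have shown that it is finite and at least $8/3$, but our upper bound is far too crude to decide whether $8/3$ is correct. Our results also concern only the uniform walk. Lemma~\ref{lem:dist} is a statement about the graph itself, and may be useful for Metropolis-Hastings walks as well.

\appendix
\section{Supplementary proofs}

\rigidlemma*
\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The tree $T$ has $2n-1$ edges and $F$ has at least $2n-1-2d$. An edge of $F$ is a common edge unless its path in $T$ or $S$ contains one of the at most $2d$ nodes that are not common. Hence at most $4d$ edges of $T$ are not common.

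Call a node $w\ne\rho$ of $T$ \emph{clean} if all edges of the subtree at $w$ are common. This subtree is then also the subtree at $w$ in $S$. Mark $\rho$, the ends of the edges that are not common, and the nodes with two children that are not clean. There are $O(d)$ marked nodes. The nodes that are neither marked nor clean form $O(d)$ maximal vertical paths, which we call \emph{chains}. If a chain is $p_1,\dots,p_m$ from bottom to top, then each $p_i$ has exactly one clean child $z_i$, and all edges at $p_i$ are common.

Let $G$ be a maximal agreement forest with $|G|\le d+4$. We show that the leaves below a clean node lie in one block, and that the leaves below $z_1,\dots,z_m$ lie in one block if $m\ge9$. Then the unmarked clean nodes and the nodes $p_2,\dots,p_m$ of such chains are rigid, which proves the lemma.

\emph{Clean nodes.} Let $w$ be clean with children $w_1,w_2$. By induction their clusters lie in blocks $B_1$ and $B_2$. If $B_1\ne B_2$, one of their spans avoids $w$, so that, say, $B_2=L_T(w_2)$. No third span contains $w$ in either tree. We can therefore merge $B_1$ and $B_2$, contrary to maximality. From now on we treat each $z_i$ as a leaf.

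\emph{A block that contains two of the $z_i$ contains them all.} Let $z_i$ and $z_j$, with $i<j$, be the lowest and highest of them in a block $B$. Each of the following cases contradicts maximality.

Suppose that $z_h\notin B$ for some $i<h<j$. Both spans of $B$ pass through $p_h$. So $\{z_h\}$ is a block, it is attached to the same edge of $T|B=S|B$ in both trees, and it can be merged with $B$.

Suppose that $j<m$. The least common ancestor of $z_i$ and $z_j$ in $T|B$ has image $p_j$ in both trees. If it is not the root of $T|B$, both spans pass through $p_{j+1}$, and $\{z_{j+1}\}$ can be merged as before. If it is the root, merge $B$ with the block of $z_{j+1}$. In both trees $B$ becomes the sibling of $z_{j+1}$. The only node that may be added to the two spans is $p_{j+1}$, which no third block can use.

Suppose that $i>1$; we may assume $z_{i+1}\in B$. If $z_i$ and $z_{i+1}$ are not siblings in $T|B$, both spans pass through $p_{i-1}$, and $\{z_{i-1}\}$ can be merged as before. If they are siblings, then in both trees $B$ has no leaf below $p_{i-1}$, and the block of $z_{i-1}$ lies below $p_{i-1}$. Merging makes that block the sibling of $z_i$ in both trees. The only node that may be added is $p_{i-1}$, which no third block can use.

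\emph{Long chains.} It remains to consider the case where the $z_i$ lie in $m$ different blocks. At most two of these are not singletons, since the span in $T$ of such a block contains $p_1$ or $p_m$. Two cuts thus make all $z_i$ singletons. After two more cuts, at the cluster of $p_1$ in $T$ and in $S$, no span meets the chain, and we can merge all $z_i$ into one block. Hence $|G|+4-(m-1)\ge d+1$, and so $m\le8$.
\end{proof}

The next proof and the last one use the following notion. Let $G$ and $G_1$ be agreement forests of the same two trees, with $G_1$ refining $G$. Two nodes of $G_1$ are \emph{linked} if they are joined in $G$ by a path with no interior node in $G_1$. Any two labels in a block of $G$ are joined by a sequence of linked pairs. Since the spans of $G$ are disjoint, the path between two linked nodes has no interior node in $G_1$ \emph{in either tree}.

\distlemma*
\begin{proof}[Proof of Lemma~\ref{lem:dist}]
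Write $\mu=(x,e)$, $\nu=(y,f)$, $T'=T[\mu]$ and $S'=S[\nu]$. Let $\Omega_j$ be the set of nodes within distance $j$ of $\{x,e,y,f\}$ in $T$. The nodes of $\Omega_{10}$ are rigid, and the two moves change only edges inside $\Omega_2$. So for $2\le j\le10$, the set $\Omega_j$ consists of the nodes within distance $j-2$ of $\Omega_2$ in each of $T,S,T',S'$.

Let $\Phi$ be a maximal agreement forest of $T$ and $S$ with at most $d+4$ blocks. It contains the nodes of $\Omega_{10}$ and the edges of $T$ between them. We can therefore perform $\mu$ or $\nu$ in $\Phi$, possibly carrying a subtree from one of its trees to another. This gives forests $\Phi[\mu]$ and $\Phi[\nu]$, each with $|\Phi|$ trees. Let $E_0$ be the set of edges of $T$ that lie in no span of $\Phi$. No such edge has its upper end in $\Omega_{10}$. Thus they are also edges of $T'$, and $\Phi[\mu]$ is the forest that $T'$ induces on the label sets of the components left by deleting $E_0$. The same holds for $\Phi[\nu]$ and $S'$.

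\emph{Step 1: the upper bound.} Take $\Phi=F$. If $\mu=\nu$, then $F[\mu]$ is an agreement forest of $T'$ and $S'$. If $\mu$ and $\nu$ are partners, then $F[\mu]$ and $F[\nu]$ become equal after one cut in each. In case (i) we cut above $x$. In case (ii) we cut above the sibling in $F$ of the lower of $x$ and $y$. In case (iii) we cut above the new common parent of $x$ and $e$. The bound $d+2$ is the triangle inequality.

For the lower bounds, let $G$ be any agreement forest of $T'$ and $S'$ with $|G|\le d+2$. We must show that $|G|\ge d+1$, that $|G|=d+2$ if $\mu\ne\nu$, and that $\mu$ and $\nu$ are partners if $\mu\notin M_S$. Cut $G$ at $L_T(x)$ and $L_S(y)$, which are clusters of $T'$ and $S'$ respectively. The result $G_1$ is also an agreement forest of $T$ and $S$. Merge its blocks until it becomes a maximal agreement forest $\Phi$ of $T$ and $S$. Then $d+1\le|\Phi|\le|G_1|\le d+4$, so
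\begin{equation}\label{eq:three}
\text{at most three nodes of $\Omega_{10}$ are not nodes of $G_1$.}
\end{equation}

\emph{Step 2: $G$ refines both $\Phi[\mu]$ and $\Phi[\nu]$.} By symmetry it suffices to show that the path in $T'$ between two linked nodes avoids $E_0$. If the nodes belong to one tree of $G_1$, this holds because the span of that block avoids $E_0$ in $T$, and hence in $T'$.

Otherwise their path in $T'$ contains the edge above $x$, or their path in $S'$ contains the edge above $y$. The upper end of that edge lies in $\Omega_2$ and is not a node of $G_1$. By~\eqref{eq:three} the path cannot leave $\Omega_5$, so both linked nodes lie in $\Omega_5$. By~\eqref{eq:three} again, their path in $T'$ cannot leave $\Omega_9$. It therefore avoids $E_0$.

Thus the blocks of $G$ have disjoint spans in both $\Phi[\mu]$ and $\Phi[\nu]$, and each block induces the same tree in the two forests. In particular $|G|\ge|\Phi|\ge d+1$.

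\emph{Step 3: distinct moves.} Let $L_x$ and $L_y$ be the sets of leaves below $x$ and $y$ in $\Phi$. We use the same name for a tree of $\Phi$ and its label set. If $|G|=|\Phi|$, then $\Phi[\mu]=\Phi[\nu]$. But $\Phi[\mu]$ determines $\mu$. Indeed, if $x$ and $e$ lie in one tree, the partition is unchanged and Lemma~\ref{lem:moves} applies to that tree. If $x$ lies in $A$ and $e$ does not, then $A\setminus L_x$ is the only block properly contained in a block of $\Phi$. This determines $x$, and the new sibling of $x$ determines $e$. Hence $\mu\ne\nu$ implies $|G|=|\Phi|+1=d+2$.

\emph{Step 4: partners.} Suppose that $\mu\notin M_S$, so that $\mu\ne\nu$. Then $e$ is below $x$ in $S$ but not in $T$, so $x$ and $e$ lie in different trees $A$ and $B$ of $\Phi$. Let $y$ and $f$ lie in the trees $A'$ and $B'$. We may assume $y\ne x$, since otherwise (i) holds.

The nodes $x,e,y,f$ have depth at least $3$ in $\Phi$. So each tree of $\Phi$ has labels outside $L_x\cup L_y$, and their span contains its root, before or after either move. Call these labels its \emph{core}. If a tree of $\Phi[\mu]$ or $\Phi[\nu]$ consists of two blocks of $G$ and one contains the core, then the other is a cluster of that tree.

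Give each label the \emph{type} $(C,C')$ if it lies with the core of $C$ in $\Phi[\mu]$ and with the core of $C'$ in $\Phi[\nu]$. Types are constant on blocks of $G$, and all $|\Phi|$ diagonal types occur. So at most one other type occurs, and if one does, the blocks of $G$ are the type classes. The labels in $L_x\setminus L_y$, $L_y\setminus L_x$ and $L_x\cap L_y$ have types $(B,A)$, $(A',B')$ and $(B,B')$ respectively.

Suppose first that $A'=B'$. Then all of $L_x$ has type $(B,A)$, and $G$ is $\Phi$ cut above $x$. Since $\nu$ changes the tree $A'$, we must have $A'=A$. Now $L_x$ is a cluster of $A[\nu]$, so $A[\nu]$ can be obtained from $A$ by moving $x$. As $\nu$ is long and $y\neq x$, this contradicts Lemma~\ref{lem:moves}. Hence $A'\ne B'$, and three cases remain.
\begin{itemize}
\item $L_x\cap L_y=\emptyset$. Then $(A',B')=(B,A)$, and the block $L_x\cup L_y$ is a cluster in both forests. Its tree has $L_x$ as a cluster, by $\Phi[\mu]$, and $L_y$ as a cluster, by $\Phi[\nu]$. So $L_x$ and $L_y$ are siblings in both forests. This means $e=y$ and $f=x$, which is (iii).
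\item $L_y\subsetneq L_x$. Then $A'=A$ and the type $(B,A)$ occurs, which forces $B'=B$. The block $B\cup L_y$ induces the same tree in both forests, so $e=f$. The block $L_x\setminus L_y$ is a cluster in $\Phi[\mu]$, so $y$ is a child of $x$. This is (ii).
\item $L_x\subsetneq L_y$. This is the previous case with $\mu$ and $\nu$ exchanged.\qedhere
\end{itemize}
\end{proof}

\mainthm*
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $|M_T|\ge|M_S|$ and put $P=M_T\setminus M_S$. All leaves are common, so both $|M_T|$ and $|M_S|$ lie between $n^2/2$ and $4n^2$.

The set $M_T$ differs from the set of nonredundant moves of $T$ in $O(dn)$ elements. Hence, for uniform $\mu\in M_T$, the law of $T[\mu]$ is within total variation distance $O(d/n)$ of $m_T$, and likewise for $S$. All distances involved lie in $[d-2,d+2]$. Therefore
\[
W_1(m_T,m_S)=\min\mathbb E\,\dspr(T[\mu],S[\nu])+O(d/n),
\]
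where the minimum is over couplings of the uniform distributions on $M_T$ and $M_S$.

Put $c'(\mu,\nu)=c(\mu,\nu)$ for $\mu\in P$, and $c'(\mu,\nu)=\min\{1,c(\mu,\nu)\}$ otherwise. Under any coupling both moves are generic with probability $1-O(d/n)$. So Lemma~\ref{lem:dist} gives
\[
\min\mathbb E\,c'-O(d/n)\le W_1(m_T,m_S)-d\le\tau+O(d/n).
\]
Both costs vanish on the diagonal and take values in $\{1,2\}$ elsewhere. Replacing transfers $\mu\to\lambda$ and $\lambda\to\nu$ by $\mu\to\nu$ and $\lambda\to\lambda$ therefore never increases them. So each cost has an optimal coupling that leaves mass $1/|M_T|$ in place at every element of $M_T\cap M_S$. All remaining mass starts in $P$, where $c=c'$. Thus $\min\mathbb E\,c'=\tau$, and dividing by $d$ gives the formula.

The remaining mass is $|P|/|M_T|$, and each unit of it costs $1$ or $2$. Since $\Lambda/2\le|P|\le\Lambda$, the bounds on $\tau$ follow.
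\end{proof}

\edgethm*
\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Here $\Lambda=(2k-1)(a+b)$, so the flatness criterion follows from Theorem~\ref{thm:main}.

Let $I$ be the set of $b$ common nodes that are above $R$ in $S$ only. It is a vertical path in $T$. The set $P=M_T\setminus M_S$ consists of the $(2k-1)b$ pairs $(x,e)$ with $x\in I$ and $e$ a node of $R$. Once the shared mass is left in place, each element of $P$ must send $1/|M_T|$, and each element of $M_T\cap M_S$ must receive
\[
\varepsilon=\frac1{|M_S|}-\frac1{|M_T|}=\frac{(2k-1)(b-a)}{|M_T|\,|M_S|}.
\]
Let $\Gamma$ be the set of elements of $M_S$ that have a partner in $P$. It consists of three disjoint families, in which $x$ ranges over $I$ and $e$ over the nodes of $R$:
\begin{enumerate}
\item[(i)] the pairs $(x,f)$ with $f$ not below $x$ in $S$, of which there are $2\sigma$;
\item[(ii)] the pairs $(z,e)$ with $z\notin I$ a child of $x$ in $T$, of which there are $2kb+O(n)$;
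\item[(iii)] the pairs $(e,x)$, of which there are $2kb+O(n)$.
\end{enumerate}
All of these also lie in $M_T$. So at most $\varepsilon|\Gamma|$ of the mass can travel at cost $1$.

This amount is attained for large $n$. Let each $(x,e)\in P$ send $\varepsilon/(2k-1)$ to each of its at most $2(n-k)$ partners in family (i), and $\varepsilon$ to each of its at most three partners in families (ii) and (iii). Every element of $\Gamma$ then receives exactly $\varepsilon$. Since $b\le n-k$ and $|M_S|\ge3n^2-O(n)$, each element of $P$ sends at most
\[
\frac{(n-k)(2n+4k)}{|M_T|\,|M_S|}\le\frac{9n^2/4}{|M_T|\,|M_S|}\le\frac1{|M_T|}.
\]
The rest travels at cost $2$. Hence $\tau=2|P|/|M_T|-\varepsilon|\Gamma|$. Substitute $|M_T|=D_T+O(n)$ and $|M_S|=D_S+O(n)$, and apply Theorem~\ref{thm:main}.
\end{proof}

\minthm*
\begin{proof}[Proof of Theorem~\ref{thm:min}]
It suffices to consider adjacent trees. Put $\gamma=|M_T\cap M_S|$, so that $D_T=\gamma+2kb+O(n)$ and $D_S=\gamma+2ka+O(n)$. Clearly $k+a+b\le n$. We need two more constraints.

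First, $\sigma\ge ab+b(b-1)/2$. Indeed, the cluster in $S$ of the $i$th node of $I$ from the top misses at least $i-1$ leaves that hang from higher nodes of $I$. It also misses at least $a$ leaves that hang from the nodes above $R$ in $T$ only.

Second, $\gamma\ge3n^2-O(n)$. List the internal nodes of $F$, those of $R$ first, with each node after its descendants. The common nodes below the $i$th node in $T$ or in $S$ form one or two binary trees with at most $i$ internal nodes in total. There are thus at most $2i+2$ of them. So at most $n^2+O(n)$ of the $(2n-2)^2$ pairs of common nodes other than $\rho$ lie outside $M_T\cap M_S$.

Now divide $k,a,b$ by $n$ and $\sigma,\gamma$ by $n^2$. At the price of an error $O(1/n)$ we may assume $\gamma\ge3$ and $\sigma\ge ab+b^2/2$. Theorem~\ref{thm:edge} gives $-\kappa\le H+O(1/n)$, where
\[
H=\frac{2kb}{\gamma+2kb}\left(2-\frac{w}{\gamma+2ka}\right),\qquad w=(b-a)(4k+2a+b).
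\]
We may assume $b>0$. Note that $0\le w\le b(4-3b)\le4/3$. Thus
\[
\frac{\partial\log H}{\partial\gamma}\le-\frac1{\gamma+1/2}+\frac2{7\gamma}<0,
\]
and we may take $\gamma=3$.

Next replace $(k,a)$ by $(k',0)$, where $k'=k+a$. Since $2k'b\le1/2$, the first factor of $H$ is multiplied by
\[
1+\frac{3a}{k(3+2k'b)}\ge1+\frac{6a}{7k}.
\]
The number $w$ becomes $w'=b(4k'+b)\le4/3$, so the new second factor is at least $14/9$. We have $w'-w=a(4k'+3b)-2a^2\le4a$ and $w\le4(1-k)$. So the old second factor exceeds the new one by
\[
\frac{w'}3-\frac w{3+2ka}\le\frac{4a}3+\frac{2kaw}9\le\frac{4a}3\left(1+\frac23k(1-k)\right)\le\frac{4a}{3k}.
\]
The ratio of the old second factor to the new one is therefore at most $1+6a/(7k)$, and $H$ does not decrease.

With $a=0$ and $z=2kb$ we have $H=z(6-b^2-2z)/(9+3z)$. This increases in $z$ on $(0,1/2]$, as its logarithmic derivative is at least $12/7-1/2$. Since $z\le2b(1-b)$, we get $H\le\kappa_*$.

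Conversely, let $t\approx0.463$ attain the maximum that defines $\kappa_*$. Let $S$ be a ladder, and obtain $T$ by moving the subtree on its lowest $\lfloor(1-t)n\rfloor$ leaves to the edge below $\rho$. Then $(k,a,b,\sigma,\gamma)=(1-t,0,t,t^2/2,3)+O(1/n)$, and Theorem~\ref{thm:edge} gives $\kappa=-\kappa_*+O(1/n)$.
\end{proof}

\maxthm*
\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $T$ be the ladder with leaves $0,1,\dots,n-1$ from the bottom up. Obtain $S$ by swapping the labels $2j-1$ and $2j$ for $j=1,\dots,d$. Let $t_i$ and $s_i$ be the $i$th lowest internal nodes of $T$ and $S$.

Each swap is one move, so $\dspr(T,S)\le d$. If $t_{2j-1}$ and $t_{2j}$ were both images of nodes of an agreement forest, one block would contain $2j-1$, $2j$ and a lower leaf. The trees disagree on such a triple. So every agreement forest misses at least $d$ nodes of $T$, and $\dspr(T,S)=d$.

Both trees have degree $D=3n^2-13n+14$. We construct a bijection between their nonredundant moves. Call the subtrees at $t_{2d}$ and $s_{2d}$ the \emph{base}, and identify the nodes outside it in the obvious way. A node is \emph{far} if its distance from the base is at least $4$. There are $2n-O(d)$ far nodes.

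\emph{Both nodes outside the base.} Pair such a move with itself. The results differ by the $d$ swaps, so their distance is at most $d$.

\emph{From a far node $x$ into the base.} Consider one swap, which changes $((A,B),C)$ into $((A,C),B)$, and name nodes by their clusters. Map $A\cup B$ to $A$, map $A$ to $A\cup C$, and fix all other clusters. This is a bijection between the nodes of the two bases. Regrafting $x$ above corresponding nodes gives trees at distance at most $1$: in the first case they differ by moving $B$, in the second by moving $C$, and otherwise by the swap. Composing the bijections for the $d$ swaps pairs all these moves at distance at most $d$.

\emph{From the base to a far node $e$.} Pair $(i,e)$ with itself for each leaf $i\le2d$. Removing $i\ge1$ cancels the swap that involves $i$, and removing $0$ makes $1$ and $2$ siblings, which cancels the first swap. So the results have distance at most $d-1$.

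Pair $(t_{2j-1},e)$ with $(s_{2j},e)$, and $(t_{2j},e)$ with $(s_{2j-1},e)$. Apart from the other $d-1$ swaps, the results differ only in the position of one leaf, namely $2j$ or $2j-1$ respectively. So their distance is at most $d$. If $j<d$, then without that leaf the leaves $2j+1$ and $2j+2$ are siblings in both results. Swap $j+1$ is then unnecessary, and the distance is at most $d-1$.

For each far $e$ we have found $(2d+1)+2(d-1)=4d-1$ pairs at distance at most $d-1$. Only $O(d^2)$ moves remain, equally many in each tree. Pair them arbitrarily, at distance at most $d+2$. Then
\[
W_1(m_T,m_S)\le d-\frac{(8d-2)n-O(d^2)}{D},
\]
which is the first claim. Taking $d=\lfloor\sqrt n\rfloor$ gives the lower bound on the maximum, and Theorem~\ref{thm:main} gives the upper bound.
\end{proof}

\typicalthm*
\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Write $S=T[r,v]$ with $(r,v)$ nonredundant. Let $u$ be the sibling of $r$ in $T$, and write $p$ and $p'$ for the parent of $r$ in $T$ and in $S$. In this proof $R$, $U$ and $V$ denote the clusters of $r$, $u$ and $v$ in $T$.

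By Lemma~\ref{lem:moves}, the law of $(T,r,v)$ has bounded density with respect to that of a uniform tree with two independent uniform nodes. A uniform tree has the shape of a uniform plane binary tree. Its mean height is $O(\sqrt n)$~\cite{FO}, and the size of the subtree at a uniform node is bounded in probability~\cite{Ald}. So with probability tending to $1$:
\begin{itemize}
\item $T$ has height $h\le n^{2/3}$, and $|R|,|U|,|V|\le\log n$;
\item neither of $u,v$ is below the other, and their distance is at least $\log\log n$.
\end{itemize}
Assume this. Then $D_T$ and $D_S$ are $(4+o(1))n^2$. Call a node \emph{remote} if it has distance at least $\log\log n$ from $u$ and $v$ and is neither above nor below any of $r,u,v$. There are $2n-o(n)$ remote nodes. We show that $W_1(m_T,m_S)=1+(1+o(1))/(2n)$.

\emph{Upper bound.} Let $(x,e)$ be a nonredundant move of both trees, with $x\ne r$ and $x,e\notin\{p,p'\}$. Pair it with itself. Put $Y=R\cup L_T(x)$ if $e$ is below $r$, put $Y=R\setminus L_T(x)$ if only $x$ is below $r$, and put $Y=R$ otherwise. The two results differ by moving the cluster $Y$, so their distance is at most $1$.

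For remote $e$ and $x$ we add three kinds of pairs. The trees $T[r,e]$ and $S[r,e]$ are equal. The trees $T[p,e]$ and $S[p',e]$ are both adjacent to $T[r,e]$. The trees $T[x,p]$ and $S[x,p']$ are both adjacent to $S[x,u]$.

The unpaired moves are $o(n)$ moves that involve $r$, $p$ or $p'$ and a node that is not remote, $O(h|R|)=o(n)$ moves that are possible in only one tree, and $O(1)$ moves that are redundant in only one tree. In particular $|D_T-D_S|=o(n)$. Sending the leftover mass at cost at most $3$ gives
\[
W_1(m_T,m_S)\le1+\frac{-2n+2n+2n+o(n)}{4n^2}.
\]

\emph{Forests with three blocks.} Let $\mathcal M\subseteq N(T)$ consist of the trees $T[x,u]$, $T[x,p]$, $T[u,e]$ and $T[p,e]$ with $x$ and $e$ remote. These moves are long, so $|\mathcal M|=8n-o(n)$. For $T'\in\mathcal M$ put $Z=L_T(x)$ in the first two cases and $Z=U$ in the last two. Let $F'$ be the agreement forest of $T'$ and $S$ whose blocks are $R$, $Z$ and the rest. For $T'=T$, let $F'$ consist of $R$ and the rest.

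We claim that, for large $n$, every agreement forest $G$ of $T'$ and $S$ with at most three blocks refines $F'$. Cut $G$ at $R$ and, if it is defined, at $Z$; both are clusters of $S$. The result $G_1$ refines $F'$ and misses at most four nodes of each tree. If the claim fails, two linked nodes lie in different trees of $F'$, and they are within distance $5$ in both $T'$ and $S$. This is impossible, because each of $R$ and $Z$ is attached in $T'$ at distance at least $\log\log n-O(1)$ from its place in $S$, and their places in $S$ are at least this far apart. In particular, $\dspr(T',S)=2$ for $T'\in\mathcal M$.

\emph{Common neighbors.} Let $S'$ be adjacent to both $S$ and $T'$. Let $Y$ be the cluster moved between $S$ and $S'$, and $Y'$ the cluster moved between $S'$ and $T'$. Both are clusters of $S'$, so they are nested or disjoint. They generate an agreement forest of $T'$ and $S$ with at most three blocks, which must refine $F'$.

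Suppose that $T'\in\mathcal M$. Then $Y$ and $Y'$ are distinct members of $\{R,Z,R\cup Z\}$. The set $R\cup Z$ is not a cluster of $S$, so $Y$ is $R$, $U$ or $L_T(x)$. In the last case $R\cup Z$ is not a cluster of $T'$ either. Then $Y'=R$, so $S'-R=T'-R$, which forces $S'=S[x,u]$. In all cases $S'$ belongs to the set $\mathcal L_0$ of neighbors of $S$ of the form $S[r,\cdot]$, $S[u,\cdot]$ or $S[\cdot,u]$. Note that $|\mathcal L_0|\le6n$.

Suppose that $T'=T$. If $R\in\{Y,Y'\}$, then $S'\in\mathcal L_0$. Otherwise $R$ is the disjoint union of $Y$ and $Y'$, or one of them is the disjoint union of the other and $R$. There are $O(|R|+h)$ such pairs $(Y,Y')$. Each determines $S'$, since $S'$ agrees with $S$ on $Y$ and on its complement, and with $T$ on $Y'$ and on its complement. Hence $\mathcal L=\mathcal L_0\cup(N(T)\cap N(S))$ has at most $6n+o(n)$ elements.

\emph{Lower bound.} For all $T'\in N(T)$ and $S'\in N(S)$ we now have
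\[
\dspr(T',S')\ge1+\mathbf 1[T'\in\mathcal M]-\mathbf 1[S'\in\mathcal L].
\]
Indeed, a tree of $N(S)\setminus\mathcal L$ is not in $N(T)$ and has no neighbor in $\mathcal M$, and no tree of $\mathcal M$ lies in $N(S)$. Taking expectations under any coupling gives
\[
W_1(m_T,m_S)\ge1+\frac{|\mathcal M|}{D_T}-\frac{|\mathcal L|}{D_S}\ge1+\frac{2n-o(n)}{4n^2}.\qedhere
\]
\end{proof}

\end{document}
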